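# BLACKWELL EQUILIBRIA UNDER CONDITIONALLY INDEPENDENT MONITORING

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Blackwell equilibrium is one strategy profile that is sequentially rational at every sufficiently high discount factor. We determine when such equilibria sustain cooperation if signals are private and conditionally independent. With any number of players, public randomization, and generic payoffs and signals, the answer is all or nothing. If no restriction of the stage game to subsets of actions has a non-pure equilibrium, only the stage-game Nash equilibrium is ever played. Otherwise, a folk theorem holds relative to the pure minmax. The mixed equilibrium in question may consist of strictly dominated actions. This gives a converse to the anti-folk theorem of Cavounidis, Ghosh, Hörner, Solan and Takahashi.

## 1. Introduction

Folk theorems for games with noisy private monitoring rest on indifference. A player must be willing both to punish and to forgive, and the continuation payoffs that make him willing are functions of the discount factor. Cavounidis, Ghosh, Hörner, Solan and Takahashi (2025, hereafter CGHST) ask what remains when one strategy profile has to work for all high discount factors. They call such a profile a *Blackwell equilibrium*.

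Their sharpest finding concerns conditionally independent signals. Call a mixed action profile *myopically indifferent* if it is a Nash equilibrium of the stage game restricted to its own support. If every such profile is pure, as in the prisoner's dilemma, then Blackwell equilibria only repeat the stage-game Nash equilibrium. For other games, CGHST give an example in which a mixed Nash equilibrium in even rounds supports non-myopic play in odd rounds. How much can be achieved in general was left open.

We show that the anti-folk theorem fails completely as soon as its hypothesis does. Suppose that public randomization is available, and that payoffs and signals are generic. If one myopically indifferent profile is not pure, then every interior feasible payoff above the pure minmax is a Blackwell equilibrium payoff. There may be any number of players, signals may be arbitrarily noisy, and there is no communication. The mixed profile need not be a Nash equilibrium, its payoffs are irrelevant, and it is played in a vanishing fraction of rounds.

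Two difficulties arise. First, under conditional independence, a signal about a known action says nothing about the other players' histories. Hence no one can have a strict reason to act on it, and someone has to randomize. Second, a player who is indifferent at all high discount factors must be indifferent *round by round*: his choice cannot affect his expected reward at any future date. Randomization must therefore matter enough to support all incentives, yet never matter to the player who randomizes.

In our equilibrium, players mix only at the myopically indifferent profile, and the result never directly selects a reward or a punishment. Its sole purpose is to make signals informative about something hidden. Public draws, made afterwards, cancel its effect on expected rewards exactly. Every other choice is strictly optimal, by a margin that is uniform over histories.

### Related Literature

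The criterion goes back to Blackwell (1962). The obstacle created by conditional independence was identified by Matsushima (1991). Bhaskar and van Damme (2002) show, in a twice-repeated game, how mixing can get around it.

When strategies may depend on the discount factor, Matsushima (2004) proves a folk theorem for the prisoner's dilemma under conditional independence, building on Piccione (2002) and Ely and Välimäki (2002). Yamamoto (2012) treats more players, and Sugaya (2022) proves a general folk theorem. These equilibria rely on indifferences that hold at one discount factor. McLean, Obara and Postlewaite (2025) obtain a folk theorem with uniformly strict incentives, but they use cheap talk. Proposition 1 below shows that some mixing is unavoidable in our setting.

We borrow several ideas. Review tests go back to Radner (1985). From Hörner and Olszewski (2006) we take binary states through which each player controls his neighbor's payoff. As in that paper and in Sugaya (2022), surprising signals are attributed to rare randomizations by opponents. Kandori and Matsushima (1998) use scoring rules to elicit private signals, and Rahman (2012) checks a monitor by means of secret deviations. Hiding a bit in a parity, and checking a computation one gate at a time, are standard in computer science.

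Section 2 presents an example. Section 3 states the results and outlines the construction. The proof of the folk theorem is in the Appendix.

## 2. An Example

Add a third action, $E$, to the prisoner's dilemma used by CGHST:

|       | $C$    | $D$    | $E$     |
|-------|--------|--------|---------|
| $C$   | $2,2$  | $-1,3$ | $-3,1$  |
| $D$   | $3,-1$ | $0,0$  | $0,-2$  |
| $E$   | $1,-3$ | $-2,0$ | $-2,-2$ |

Each player privately observes a noisy version of his opponent's action. The signal is correct with probability $0.6$. It is shifted by one step in the cyclic order $C,D,E$ with probability $0.3$, and by two steps with probability $0.1$. Errors are independent.

If $E$ is unavailable, every Blackwell equilibrium consists of perpetual defection. The new action looks useless. Defection is still strictly dominant, the minmax payoff is still $0$, and no individually rational payoff has been added.

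However, against $\frac12C+\frac12E$, both $C$ and $E$ yield $-\frac12$. So this symmetric profile is myopically indifferent. By Theorem 1, every interior point of
$$\mathrm{co}\{(0,0),\ (8/3,0),\ (2,2),\ (0,8/3)\}$$
is then a Blackwell equilibrium payoff for patient players. A dominated action has changed the prediction from perpetual defection to the whole folk-theorem set.

## 3. Blackwell Equilibria Under Conditional Independence

### 3.1. Notation and Definitions

There are $n\ge2$ players. Player $i$ has a finite action set $A_i$ with at least two elements, and a reward function $g_i:A\to\mathbb R$. After each round he observes only a private signal $y_i$ from a finite set $Y_i$. Throughout, monitoring is conditionally independent with full support:
$$\pi(y\mid a)=\prod_i\pi_i(y_i\mid a)>0 .$$
Before each round, a public randomization device (PRD) draws a uniform number from $[0,1]$.

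Payoffs are average discounted rewards. By full support, a player never detects a deviation by others, so Bayes' rule determines his beliefs at every history, including those that follow his own deviations.

**Definition 1.** A strategy profile is a *Blackwell equilibrium above* $\underline\delta$ if it is a sequential equilibrium whenever every player's discount factor lies in $[\underline\delta,1)$. Its payoff vector at a common discount factor $\delta\ge\underline\delta$ is a *Blackwell equilibrium payoff at* $\delta$.

Let $\mathcal A^{\rm MI}$ be the set of independent mixed profiles $\alpha$ such that $g_i(a_i,\alpha_{-i})=g_i(\alpha)$ for all $i$ and all $a_i\in\operatorname{supp}\alpha_i$. It contains $A$. Let
$$\underline v_i^{\rm pure}:=\min_{a_{-i}}\max_{a_i}g_i(a),\qquad F^{\rm pure}:=\{v\in\operatorname{co}g(A)\mid v_i\ge\underline v_i^{\rm pure}\ \forall i\}.$$

We use two conditions on signals.

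- **(R)** For each $i$ and $a_i$, the vectors $\pi_i(\cdot\mid a_i,a_{-i})$, $a_{-i}\in A_{-i}$, are linearly independent.
- **(L)** If $a$ and $a'$ differ only in the action of one player other than $i$, the ratios $\pi_i(y_i\mid a')/\pi_i(y_i\mid a)$, $y_i\in Y_i$, are distinct from one another and from $1$.

Both hold for almost every conditionally independent structure with $|Y_i|\ge|A_{-i}|$ for all $i$. Neither requires signals to be accurate.

The stage game has *no ties* if $g_i(a_i,a_{-i})\ne g_i(a_i',a_{-i})$ whenever $a_i\ne a_i'$. This is also generic. It implies that at least two players mix in any element of $\mathcal A^{\rm MI}\setminus A$.

### 3.2. A Necessary Condition

The following is Theorem 4 of CGHST, with a PRD added. The argument is theirs, following Matsushima (1991).

**Proposition 1.** *If $\mathcal A^{\rm MI}=A$, then in every Blackwell equilibrium the stage-game Nash equilibrium is played in every round, almost surely.*

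*Proof.* Suppose that actions before round $t$ are almost surely functions of the public draws. Fix the draws up to $t$, outside a null set. Private histories are then independent across players. So player $i$ has the same belief at all his on-path histories, and every continuation strategy that he uses is a best reply to this belief.

The payoffs of any two such strategies are power series in $\delta_i$ that agree on an interval. Their constant terms therefore agree. It follows that the distribution of actions in round $t$, given the draws, belongs to $\mathcal A^{\rm MI}=A$.

By induction, on-path actions depend only on the draws. By full support, a deviation does not change the others' future actions, so each action must be a myopic best reply. The stage-game Nash equilibrium is unique by Lemma 4 of CGHST. ∎

### 3.3. A "Folk" Theorem

**Theorem 1.** *Assume (R) and (L). Suppose that at least two players mix in some $\alpha\in\mathcal A^{\rm MI}$. For every $v\in\operatorname{int}F^{\rm pure}$ there is $\underline\delta<1$ such that, for all $\delta\in(\underline\delta,1)$, $v$ is the payoff at $\delta$ of a Blackwell equilibrium above $\underline\delta$.*

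**Corollary 1 (All or nothing).** *Assume (R), (L) and no ties. If $\mathcal A^{\rm MI}=A$, the only Blackwell equilibrium outcome is the repetition of the stage-game Nash equilibrium. If $\mathcal A^{\rm MI}\ne A$, every $v\in\operatorname{int}F^{\rm pure}$ is a Blackwell equilibrium payoff at all high $\delta$.*

Suppose that there are two players, that pure and mixed minmax payoffs coincide, and that $F^{\rm pure}$ has an interior point. Then every equilibrium payoff lies in $F^{\rm pure}$. In the second case of Corollary 1, the Blackwell criterion thus leaves the limit set of equilibrium payoffs unchanged.

The second case is the typical one in large games. Let rewards be i.i.d. and continuously distributed, and let two of the players have $k$ actions each. Each of $\lfloor k/2\rfloor^2$ disjoint $2\times2$ subgames has a completely mixed equilibrium with probability $1/4$. Hence $\mathcal A^{\rm MI}=A$ with probability at most $(3/4)^{\lfloor k/2\rfloor^2}$.

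### 3.4. The Construction

Each player holds a binary state, which makes his neighbor's rewards slightly higher or lower than the target. Revising this state amounts to paying the neighbor a transfer. Transfers offset the neighbor's rewards, and small additional transfers make obedience strictly optimal. Three devices make this possible.

*Secret coins.* A player obtains a nearly secret coin from the parity of his signals over several plays of $\alpha$. A public bit, drawn afterwards, is added to it. The coin is thus exactly fair, whichever actions were chosen in those rounds. This is why mixing at $\alpha$ is costless at every discount factor.

*Inspections.* Occasionally, players use their actions to write down what they did and saw, and to carry out the computation that revises a state. A player writes his signal truthfully because it is informative about an action that a secret coin has hidden from him. This writing must be monitored in turn, which threatens an infinite regress of ever longer inspections. The regress closes because each step can be checked from a bounded amount of data, and the PRD selects just one step to check.

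*Rare experiments.* A player may come to believe that his opponents have misread events, and then he may prefer not to follow his strategy. Opponents therefore occasionally follow a random script, in which case he is indifferent. Any history that suggests a misreading is far better explained by such a script.

## 4. Conclusion

Under conditional independence, what the Blackwell criterion rules out depends on a single property of the stage game. If the players have no opportunity to randomize while myopically indifferent, intertemporal incentives disappear. If they have one, however unattractive, the folk theorem returns.

Two questions remain. Our proof uses the PRD to make mixing exactly neutral, and we do not know whether Theorem 1 holds without it. Nor do we know the lowest Blackwell payoff when the pure and mixed minmax differ.

## Appendix: Proof of Theorem 1

Fix $v\in\operatorname{int}F^{\rm pure}$. Relabel players and actions so that every $A_k$ contains actions $0$ and $1$, every $\operatorname{supp}\alpha_k$ contains $0$, and $\operatorname{supp}\alpha_1$ and $\operatorname{supp}\alpha_2$ also contain $1$. The *bit* of an action is $1$ for action $1$, and $0$ otherwise. Player $j=i-1\pmod n$ is the *monitor* of player $i$.

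Player $k$'s *datum* in a round is $(a_k,y_k)$. By (R), for any $f:A\to\mathbb R$ there is a function of his datum with mean $f(a)$ at every $a$. We call it his *estimator* of $f$.

The parameters are chosen in the order
$$\varepsilon,\quad\theta,\quad H,\quad(\mathcal B_k),\quad\kappa,\quad L,\quad L',\quad\zeta,\quad\ell,\quad m,$$
where $m$ is a large power of $2$. The letters $C$ and $c$ denote positive constants that depend neither on $m$ nor on the history. A quantity is *negligible* if its absolute value is at most $e^{-cm}$ for large $m$. "Polynomial" means polynomial in $m$.

### A.1. Windows

Choose $\varepsilon>0$ with $\underline v_i^{\rm pure}\le v_i-4\varepsilon$ for all $i$. For small $\varepsilon$, each $x\in\{0,1\}^n$ has a *plan*: a periodic sequence of pure profiles whose average reward to each $i$ is at least $v_i+4\varepsilon$ if $x_{i-1}=1$, and at most $v_i-4\varepsilon$ if $x_{i-1}=0$.

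A *block* is $m$ rounds. A *window* consists of $n$ announcement blocks followed by $H$ play blocks, so its length is $W=(n+H)m$. *Nominal play* for $x$ is as follows. In announcement block $k$, player $k$ plays $x_k$ and the others play $0$. In play block $r$, they play the $r$th profile of plan $x$.

Let $\mathcal B_k$ be the set of $k$'s mixed actions whose probabilities are multiples of a small fixed power of $1/2$. Player $k$, who knows only $x_k$, uses the following *window rule*.

1. After each block he computes, for each $\beta\in\prod_{l\ne k}\mathcal B_l$, the likelihood $\Lambda(\beta)$ of his signals if the others' actions were i.i.d. with law $\beta$. He *rejects* $a_{-k}$ if $\max_\beta\Lambda(\beta)\ge e^{\kappa m}\Lambda(a_{-k})$.
2. He *expects* nominal play. This gives two candidate profiles in another player's announcement block, and one otherwise. If an expected profile is not rejected, it is his estimate of the others' action frequencies. Otherwise he uses the sample means of his estimators.
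3. He decodes $x_l$ as whichever of $0$ and $1$ has the higher estimated frequency in $l$'s announcement block. The *departure* of $l$ in a block is one minus the estimated frequency of $l$'s expected (or decoded) action.
4. He raises an *alarm* when some departure first exceeds $\theta$. The culprit is the first player whose departure in this window exceeded $\theta/2$, with ties broken by index. In all later play blocks, he plays his part of a pure minmax profile against the culprit. Otherwise he plays nominally.

Step 2 is well defined. By (L) and the inequality of arithmetic and geometric means, the even mixture of two expected profiles has likelihood at least $e^{cm}$ times the geometric mean of their likelihoods. So for small $\kappa$, at least one of them is rejected.

Player $k$'s signals in a block are *typical* if, for all $a$ and $y_k$, the number of rounds with $(a,y_k)$ is within $\zeta m$ of $\pi_k(y_k\mid a)$ times the number of rounds with $a$.

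**Lemma 1.** *One can choose $\theta,H,(\mathcal B_k),\kappa$ so that the following holds for small $\zeta$ and large $m$. Fix $i$. Suppose that the other players have typical signals and follow the window rule, except that each may, in one round, play another action and use a false datum.*

*(a) If $x_{i-1}=0$, then $i$'s total reward in the window is at most $(v_i-2\varepsilon)W$.*

*(b) As long as $i$ has left nominal play for $x$ in at most $\theta m/2$ rounds, the others follow it, apart from their exceptional rounds. If this lasts for the whole window and $x_{i-1}=1$, his total reward is at least $(v_i+2\varepsilon)W$.*

*Proof.* We first show that the estimates of each $k\ne i$ are within $\theta/8$ of the true frequencies. For sample means, this follows from typicality.

Now consider an expected profile $a_{-k}$ that is farther than $\theta/8$ from the truth. Only $i$'s action varies within the block, exceptional rounds aside. So the true empirical distribution $\beta^*$ is within $O(1/m)$ of a product distribution. By (R), the relative entropy of $\pi_k(\cdot\mid a_k,\beta^*)$ with respect to $\pi_k(\cdot\mid a_k,a_{-k})$ is at least some $c_1>0$ that depends only on $\theta$. For a fine grid and small $\zeta$, a grid point near $\beta^*$ has log-likelihood ratio at least $c_1m/2$ against $a_{-k}$. With $\kappa\le c_1/4$, the profile is rejected.

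Part (b) now follows by induction over blocks, with $H$ large.

For (a), the others decode one another's announcements correctly. If $i$'s true departure in an announcement block exceeds $2\theta$, they all raise an alarm against him. Otherwise they decode the same bit for him.

In the latter case, consider the first play block in which either $i$'s true departure exceeds $2\theta$ or another player leaves the plan. If another player leaves it, he has raised an alarm. Then $i$'s true departure in an earlier block exceeded $7\theta/8$, and everyone estimated it above $\theta/2$ before seeing any other player depart. In both events, all the others have raised an alarm against $i$ by the end of this block, and he is minmaxed afterwards.

His total reward is therefore at most $(v_i-4\varepsilon+C\theta)W+Cm$, with $C$ independent of $\theta$ and $H$. Take $\theta$ small and $H$ large. ∎

### A.2. Coins and wires

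Rounds outside windows are *overhead rounds*. They are of two kinds. In a *mixing round*, every player $k$ plays $\alpha_k$, whatever his history. In a *bit round*, he is to play $0$ or $1$. Fix a signal $y_k^\circ$ for each $k$.

- A *coin* takes $\ell$ mixing rounds, after which the PRD draws a fair bit, the *mask*, for each player. Player $k$'s coin is his mask plus the number of these rounds in which he saw $y_k^\circ$, modulo $2$.
- A *cell* is a coin followed by a bit round in which each player plays his coin.
- A *wire* is $\ell$ cells followed by a *closing* bit round. Its *value* for player $k$ is the sum, modulo $2$, of the bits of his $\ell+1$ actions in its bit rounds. He *writes* a prescribed value by choosing his closing action accordingly, whatever he played in the cells.

The masks ensure the following property.

> **(★)** Coins are fair, mutually independent, and independent of everything that precedes their masks, including the data in their own mixing rounds.

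The next lemma takes the public draws as given.

**Lemma 2.** *There is $\eta$, exponentially small in $\ell$, such that the following hold for any player $i$, whatever he does.*

*(a) Given his data in the mixing rounds of a coin, the vector of the others' coins is uniform up to a factor $1\pm\eta$. This remains true given everybody's data in one of those rounds.*

*(b) Up to a factor $1\pm\eta$, the probability of his signals in a wire does not depend on the values that the others write. Given those values and his data in the other rounds of the wire, their actions in any one bit round are uniform up to a factor $1\pm\eta$.*

*Proof.* Given the actions, the indicators $1\{y_k=y_k^\circ\}$ are independent across rounds and players. They are independent of $i$'s signals, and their probabilities are bounded away from $0$ and $1$. The parity of $\ell-1$ of them has exponentially small bias. This gives (a).

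For (b), use (a) to replace the others' coins by exactly uniform ones. Their actions in the bit rounds are then uniform subject to one parity constraint per player. Expand the indicator of these constraints in characters, indexed by sets $S$ of players other than $i$. Each bit round whose actions are summed out contributes a factor
$$\sum_{a_{-i}\in\{0,1\}^{n-1}}(-1)^{\sum_{k\in S}a_k}\,\pi_i(y_i\mid a).$$
By full support, for $S\ne\emptyset$ its absolute value is at most some $\rho<1$ times the factor for $S=\emptyset$. At least $\ell$ rounds are summed out, so the term $S=\emptyset$ dominates. It involves neither the values nor the actions in the remaining round. ∎

**Recording a round.** Let $e^i\in A_{-i}$ be the profile in which player $1$ (player $2$ if $i=1$) plays $1$ and the rest play $0$. Put
$$\lambda_i(a_i,y_i):=\frac{\pi_i(y_i\mid a_i,e^i)}{\pi_i(y_i\mid a_i,0)}.$$
Choose a finite set $\Theta$ of positive numbers that contains no value of any $\lambda_i$ and separates any two distinct values.

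To *record* an earlier round $\tau$, player $i$ writes *data wires* with the values $1\{a_i^\tau=a\}$, $a\in A_i$, and $1\{\lambda_i(a_i^\tau,y_i^\tau)>\vartheta\}$, $\vartheta\in\Theta$. By (L), these determine his datum. Inconsistent values are decoded by an arbitrary fixed rule.

**Computing.** A *gate* is a wire whose prescribed value is a function of the actual values of at most two of the player's earlier wires in the same phase. The function may depend on public draws. Players with nothing to write use constant gates.

### A.3. The strategy profile $\sigma$

Play is divided into *cycles*. A cycle consists of a *regular phase* followed by zero or more *inspections*.

Every phase begins by recording some rounds of the preceding phase, and continues with gates. One gate is the *state wire*, and its value $x_k$ is player $k$'s *state*. Inspections also have a *revised state wire*. Each phase records the bit rounds of the preceding state wire, or those of the revised state wire if a revision was adopted, and copies its value into the new state wire. All states are $1$ in the first phase.

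**The regular phase** records nothing else. After the state wire, it has three parts.

*Secrets.* Each player $k$ obtains $O(m)$ coins. Using separate coins for each, he reads off:

- a round $\tau_k$ of the main part, a bit $u_k$ and a signal $\tilde y_k$, from $O(\log m)$ coins in all, with every value possible;
- a bit $z_k$, equal to $1$ with probability $1/m$, and a uniformly distributed window;
- a *script*, which assigns an element of $\mathcal B_k$ to each block of a window, from a bounded number of coins, with every script possible;
- independent draws that implement the script.

If $z_k=1$, the player is *wild*, and the window drawn is his wild window.

*Declarations.* For each $w=1,\dots,m$, he writes three wires. The first, $d_w$, is his state. The second is $z_k$. The third is a *flag* $f_w$. It equals $1$ if window $w$ contains $\tau_k$ or is his wild window, provided that fewer than two of his earlier flags equal $1$. Otherwise it is $0$.

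*Main part.* There are $m$ windows, hence $T=mW$ rounds. In window $w$ he follows the window rule, using the value he actually wrote for $d_w$ as his state. There are three exceptions.

- If $f_w=1$ and $w$ is his wild window, he follows the script and ignores his signals.
- If $f_w=1$ and $w$ contains $\tau_k$, he *probes* in that round. He plays $u_k$, but then acts as if he had played the action otherwise prescribed and seen $\tilde y_k$.
- If $f_w=0$ and he has already deviated from $\sigma_k$ in this window, he ignores alarms.

**Inspections** evaluate *items*. An item for player $i$ is a real function of his monitor's data in one phase. Section A.4 defines the *small items* of every phase and the *main item* of a regular phase. A *confession* is a gate output indicating whether, according to his data wires, the player disobeyed a given instruction.

A *full inspection* records the entire regular phase. Each player computes a confession for each declaration and each main round. For each main round $\tau$, he also computes $1\{\tau_k=\tau\}$. One player is drawn publicly and uniformly, and his monitor computes a revised state from his main item.

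A *short inspection* concerns one *entry* of the preceding phase, meaning a cell or a small item, and records the rounds involved. For a cell, each player confesses whether his bit differed from his coin. For an item, the monitor computes a revised state. In every inspection, all other revised states equal the current ones.

**The schedule** is drawn publicly at the end of each phase.

- A regular phase is followed by a full inspection with probability $q$, and by a short inspection of a uniformly drawn entry with probability $1/2$. Otherwise the cycle ends.
- After an inspection, with probability $1/2$ the revised states are adopted and the cycle ends. Otherwise there is a short inspection of a uniformly drawn entry.

In particular, at most one state is revised per cycle.

### A.4. Items and revisions

Fix $i$, with monitor $j$. A function of finitely many wire values is a function of the action profiles in their bit rounds. Write it as a sum of products of functions of single rounds, and replace each factor by $j$'s estimator. We call the result $j$'s *estimate* of the function. Signals in bit rounds affect no one's behavior during the phase. So the estimate has the correct mean conditional on all actions and all other signals in the phase.

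**Small items.** There are four types.

1. *Flow items.* For each bit round, the estimator of $v_i-g_i(a)-1\{a_i\notin\{0,1\}\}$. For each mixing round, the estimator of $v_i-g_i(a_i,\alpha_{-i})-1\{a_i\notin\operatorname{supp}\alpha_i\}$.
2. *Gate items.* For each gate of $i$, minus the estimate of the indicator that its value is wrong, given its inputs.
3. *Confession items.* For each confession of $i$, $-\mu$ times the estimate of its value. The weight $\mu\in(0,1)$ is an inverse polynomial, fixed in Lemma 8.
4. *Data items.* One for each data wire of $i$, as follows.

Suppose the wire records round $\tau$, has value $\omega$, and has correct value $\omega^*(a_i^\tau,y_i^\tau)$. If $\tau$ is a main round, let $E_\tau$ be the event that all players other than $i$ probe at $\tau$. Otherwise let $E_\tau$ be the sure event. Let $\bar\alpha=\alpha_{-i}$ if $\tau$ is a mixing round, and let $\bar\alpha$ be uniform on $\{0,1\}^{n-1}$ otherwise.

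Define a function $\psi$ of the others' data at $\tau$. If $\omega^*=1\{a_i=a\}$, it is $j$'s estimator of this indicator, minus $1/2$. If $\omega^*=1\{\lambda_i>\vartheta\}$, it is
$$\psi=\frac{1\{a_{-i}=e^i\}}{\bar\alpha(e^i)}-\vartheta\,\frac{1\{a_{-i}=0\}}{\bar\alpha(0)}.$$
Consider the distribution of the others' data proportional to
$$\bar\alpha(a_{-i})\,\pi(y_i^\tau,y_{-i}\mid a_i^\tau,a_{-i}).\tag{1}$$
Under it, the mean of $\psi$ is positive if $\omega^*=1$ and negative if $\omega^*=0$. It is bounded away from zero, independently of $\ell$.

Let $\chi$ be $j$'s estimator, in round $\tau$, of $a\mapsto\mathbb E[\omega^*\psi\mid a]$. The data item is $j$'s estimate of
$$1_{E_\tau}\,(\omega\psi-\chi),$$
where $E_\tau$ and the others' data are read from their wires. The centering by $\chi$ gives:

> **(★★)** If round $\tau$ is recorded truthfully, this item has mean zero conditional on everything that precedes the signals of round $\tau$.

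Each small item involves $O(\ell)$ rounds. All are bounded in absolute value by $b-1$, for some $b$ independent of $m$.

**The main item.** Let $s=1-2x_j$. Let $Z$ indicate that some player other than $i$ is wild, and put $\bar z=1-(1-1/m)^{n-1}$. The monitor infers $Z$ and $x_{-i}$ by averaging and rounding his estimates of the $m$ repeated declarations. By Hoeffding's inequality, he errs with negligible probability, conditional on all actions and all other signals in the phase.

Let hats denote his estimators and estimates, and let $d_w,f_w$ be $i$'s declarations. Let $N^t_d$ indicate that $a_i^t$ differs from nominal play for $(d,x_{-i})$. Define
$$\begin{aligned}
V&=\sum_{t\text{ main}}(v_i-\hat g_i^{\,t}),\\
Q&=L\sum_w\sum_{d\in\{0,1\}}\widehat{1\{d_w=d,\,f_w=0\}}\sum_{t\in w}\hat N^t_d\;+\;\frac{L'W}{m^2}\sum_{w<w'<w''}\hat f_w\hat f_{w'}\hat f_{w''},\\
X^\circ&=V+sK(Z-\bar z)-x_j(1-Z)\,Q,
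\end{aligned}$$
where $K=2(\max|V|+\varepsilon T)$. The main item is
$$X=s\max\{sX^\circ,\ \varepsilon T/2\},$$
computed to precision $2^{-m}$.

**Sizes.** Any function of $O(\ell)$ bits can be computed with a bounded number of gates. So short inspections have length bounded independently of $m$.

A full inspection needs only counting, tables indexed by $O(\log m)$ bits, arithmetic, and a comparison with a public threshold. So its length is polynomial. Pad all computations with constant gates, so that the layout of each phase depends only on the schedule and not on the numerical constants below.

Let $1/q$ be four times the length of a full inspection. A regular phase has $O(m)$ overhead rounds. Hence the expected number of small items for $i$ in a cycle is $O(m)$. Let $B_i$ be $b$ times this expectation. Note that $T$ is of order $m^2$.

**Revisions.** For a small item $e$ with value $X_e$, put $\Xi_e=X_e+sb$. For the main item, put $\Xi_e=X-sB_i$. For large $m$, $s\Xi_e\ge1$ in all cases.

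Let $p_e$ be the probability that, once its phase is played, $e$ is inspected and the revision is adopted. It is at least an inverse polynomial. Choose a polynomially bounded $D$ with $|\Xi_e|\le p_eD/2$ for all items. The monitor's revised state is
$$1\Big\{U<x_j+\frac{\Xi_e}{p_eD}\Big\},\tag{2}$$
where $U$ is a public uniform draw made at the start of the inspection. The threshold always lies in $[1/D,\,1-1/D]$.

For a cycle that takes the monitor's state from $x_j$ to $x_j'$, define
$$R=\sum_{t\text{ in the cycle}}\big(g_i(a^t)-v_i\big)+D\,(x_j'-x_j).$$
By (2), each item for $i$ in the current or a later phase of the cycle contributes its expected $\Xi_e$ to $\mathbb E[R]$, weighted by the probability that its phase is played. Player $i$'s current action cannot affect the contribution of earlier phases. The offsets $sb$ and $-sB_i$ do not depend on his actions, and they cancel in expectation over a whole cycle.

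### A.5. Beliefs

From now on, all players other than $i$ follow $\sigma$, and $i$'s history is arbitrary. Constants that multiply $\eta$ do not depend on $\ell$.

**Lemma 3.** *Let $h$ be a history at which $i$ is about to close a data wire for round $\tau$. Then $\Pr(E_\tau\mid h)\ge m^{-C}$. Given $h$ and $E_\tau$, the others' data at $\tau$ have distribution (1), up to a factor $1\pm C\ell^2\eta$.*

*Proof.* Define the *unit* of $\tau$ as the wire or the secret coin that contains it. If $\tau$ is a main round, its unit is $\tau$ together with the mixing rounds that generate the bits $u_k$.

Condition also on the others' data outside the unit, in that phase and in earlier ones. In the first two cases, condition as well on the values of the wire or coin. On $E_\tau$, the data inside the unit then affect $i$'s observations outside it only through the $O(\ell^2)$ data wires that record the unit. This uses the facts that recording precedes computing, and that a probing player ignores his true datum.

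By Lemma 2(b), ignoring these wires changes the posterior by a factor $1\pm C\ell^2\eta$. Inside the unit, the other rounds are uninformative about $\tau$ up to a factor $1\pm\eta$. This is Lemma 2(b) for a bit round, and Lemma 2(a) otherwise. The second claim follows.

For the first claim, let $\tau$ be a main round. Take any realization of play consistent with $h$, and move the probe of a player $k\ne i$ from $\tau_k$ to $\tau$:

- In the old probe round, give him the action otherwise prescribed and the signal $\tilde y_k$.
- Let the new $\tilde y_k$ be his old signal at $\tau$, and let him play $u_k$ there.
- Change the necessary coins, each by altering one signal in a mixing round.
- Change the affected flags and data wires by altering their closing actions.

His window rule sees the same inputs as before, so his other actions are unchanged. Keep everyone else's data fixed.

Only $O(\log m)$ rounds have been altered. By full support, the probability of the realization changes by at most a polynomial factor, and each new realization has polynomially many preimages. Do this for every $k\ne i$. ∎

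If $Z=0$, each player other than $i$ *intends* one action per block, and plays it except when probing. Call a regular phase *exceptional* if $Z=0$ and, in some block, either another player has atypical signals or $i$ rejects the others' intended profile.

**Lemma 4.** *For large $\ell$, conditional on any history of $i$ in a regular phase, and for any continuation strategy of his, the phase is exceptional with negligible probability.*

*Proof.* It suffices to consider a history $h$ at the end of the phase, and to condition on the others' states. There are $O(m)$ secret coins and declarations. By Lemma 2, given $i$'s observations before the main part, the others' secrets are uniform up to a factor $e^{\pm C\eta m}$. We may therefore compute with uniform secrets, at this cost.

Fix a window $w$ and a sequence of intended actions in it. There are boundedly many such sequences.

*Atypical signals.* Suppose that $Z=0$, that $k\ne i$ intends the given actions, and that his signals in $w$ are atypical. Compare this with the event that only $k$ is wild, in window $w$, with those actions as his script. These secrets have probability at least $c/m^2$. All actions are the same in both events, and $k$'s signals in $w$ have no further effect.

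Sum over those signals, holding all other data fixed. The sum is $1$ in the second event. In the first, it is at most $Ce^{-2\zeta^2m}$ by Hoeffding's inequality. So the first event has probability at most $Cm^2e^{(C\eta-2\zeta^2)m}$ given $h$.

*Rejection.* Suppose that $Z=0$, that the others intend the given actions, and that in some block of $w$, player $i$ rejects their intended profile in favor of $\beta$. Compare this with the event that all of them are wild in $w$, with scripts equal to the given actions except for $\beta$ in that block. These secrets have at least inverse polynomial probability.

Sum over their signals in $w$ and over the draws that implement $\beta$. The sum over signals is at most $1$ in the first event, and equals $1$ in the second. The likelihood of $i$'s signals in that block is larger in the second event by a factor at least $ce^{\kappa m}$, where the constant accounts for probes. Nothing else changes. So the first event has probability at most a polynomial times $e^{(C\eta-\kappa)m}$ given $h$.

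Choose $\ell$ so that $C\eta<\min\{\zeta^2,\kappa/2\}$, and sum over players, blocks and sequences. ∎

Let $M=\sum_{t\text{ main}}(g_i(a^t)-v_i)+X$.

**Lemma 5.** *(a) At any history in a regular phase, a one-shot deviation by $i$ raises $\mathbb E[M]$ by at most a negligible amount. (b) If he follows $\sigma_i$ from the start of the phase, $\mathbb E[M]$ is negligible.*

*Proof.* All variables involved are polynomially bounded, so we may ignore events of negligible probability. In particular, we use the true $Z$ and $x_{-i}$ in $X^\circ$.

*Step 1: the truncation does not bind.* We show that $sX^\circ\ge\varepsilon T/2$ except with negligible conditional probability, whatever $i$ does. If $Z=1$, this follows from the choice of $K$. Suppose that $Z=0$. By Lemma 4, we may assume that the others' signals are typical. Note that $K\bar z=o(T)$.

If $x_j=0$, Lemma 1(a) and typicality give $V\ge(2\varepsilon-C\zeta)T$, which suffices.

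If $x_j=1$, we need a lower bound on $Q-V$. First replace every estimate by its true value. Choose $L$ so that
$$L\theta m/2\ge(\max_a|g_i(a)-v_i|+2\varepsilon)W.$$
Each unflagged window then contributes at least $2\varepsilon W$. This follows from Lemma 1(b) if $i$ left nominal play in at most $\theta m/2$ rounds, and from the choice of $L$ otherwise. With $\varphi m$ flags raised, the total is at least
$$\big(2\varepsilon-C\varphi+L'\varphi^3/6-o(1)\big)T .$$
For large $L'$, this is at least $(3\varepsilon/2-o(1))T$ for all $\varphi\in[0,1]$.

It remains to bound the estimation errors. By typicality, the estimators for main rounds add an error of at most $C(1+L)\zeta T$. Given all actions and main signals, the estimates of the declarations are bounded, unbiased and independent across windows. So Hoeffding's inequality applies to the first sum in $Q$. It also applies to the second, which equals
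$$\frac{L'W}{m^2}\Big[\tfrac16\Big(\sum_w\hat f_w\Big)^3+O(m^2)\Big].$$
For small $\zeta$, the total error is below $\varepsilon T/2$, except with negligible probability. Hence $sX^\circ\ge\varepsilon T/2$.

*Step 2: incentives.* By Step 1, we may replace $X$ by $X^\circ$. The terms of $V$ cancel the rewards of the current and future main rounds in expectation. The term $sK(Z-\bar z)$ does not depend on $i$'s actions, and has mean zero at the start of the phase by (★).

This leaves $-x_j(1-Z)Q$. Apart from terms that $i$ can no longer affect, $Q$ contributes, in expectation, $L$ times the number of current and future non-nominal actions in unflagged windows, plus a multiple of the number of triples of flags.

The strategy $\sigma_i$ never creates a new triple. Suppose that $Z=0$ and the phase is not exceptional. Then $\sigma_i$ also prescribes only nominal actions in unflagged windows. Indeed, $i$ decodes every announcement correctly. If he has not deviated in the window, the others play nominally by Lemma 1(b), so he raises no alarm. If he has deviated, he ignores alarms.

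By Lemma 4, $\sigma_i$ thus minimizes the expected penalty up to a negligible amount. The penalty is negligible if he follows $\sigma_i$ from the start. ∎

### A.6. Incentives

**Lemma 6.** *Suppose that all players follow $\sigma$ from the start of the last phase of some cycle. Condition on the public draws and the states up to the start of any later cycle. Then $\mathbb E[R]$ for that cycle is negligible, and the expected reward in every subsequent round depends only on the current state vector.*

*Proof.* Condition also on the schedule. By (★), the actions in each bit round are uniform, so expected rewards in overhead rounds are constants. The law of play in the main part depends only on the state vector $x$.

Flow items have constant means. Gate and confession items have mean zero. The mean of a main item depends only on $x$. Data items have mean zero by (★★). This includes those that record the previous cycle, because, given the actions, the signals in the recorded bit rounds are independent of the draws and states on which we condition.

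By (2), the law of the next state vector depends only on $x$ and the schedule. Iterating gives the claim about rewards. The claim about $R$ follows because flow items cancel overhead rewards, the offsets cancel, and Lemma 5(b) applies. ∎

The next lemma is the one that allows players to mix at every discount factor.

**Lemma 7.** *At any history of $i$ in a mixing round $t$, all actions in $\operatorname{supp}\alpha_i$ give him the same expected reward in round $t$ and in every later round.*

*Proof.* For round $t$, this is myopic indifference. For later rounds, condition on the schedule, on all play before $t$, and on the others' actions at $t$. Let $\mathcal P$ be the current phase.

Behavior in $\mathcal P$ depends on round $t$ only through the coins to which it contributes. By (★), the joint law of all coins, and of the data in all other rounds of $\mathcal P$, does not depend on $i$'s choice. In particular, expected rewards in the rest of $\mathcal P$ are unaffected.

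If $\mathcal P$ ends the cycle, the next phase records only bit rounds of $\mathcal P$. The law of all later play is then unaffected, and we are done.

Otherwise, the rest of the cycle consists of overhead rounds, whose expected rewards are constants. The states are already determined, and at most one is revised. The revision is based on an item $e$, for any player, of $\mathcal P$ or of a later phase. We check that the mean of this item does not depend on $i$'s choice.

- *The flow item for round $t$.* For any player $k$, it has mean $v_k-g_k(a_k,\alpha_{-k})$ less a penalty for actions outside the support. For $k\ne i$ this does not involve $a_i$. For $k=i$ it is constant on $\operatorname{supp}\alpha_i$.
- *Any other item of $\mathcal P$.* It is a function of coins and of data in other rounds, so its law is unaffected.
- *Flow and gate items of later phases.* Their means are constant.
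- *Data items of later phases.* They have mean zero by (★★) if they record round $t$ or a later round. Otherwise their means are determined by play before $t$.
- *Confession items of later phases.* They have mean zero for instructions after $t$. Otherwise their means are determined by play before $t$.

By (2), the law of the next state vector is unaffected. Lemma 6 completes the proof. ∎

Let $R$ and $R'$ refer to the current cycle and the next.

**Lemma 8.** *For large $m$, at any history of $i$, a one-shot deviation to an action outside the support of $\sigma_i$ lowers $\mathbb E[R+R']$ by at least $m^{-C}$.*

*Proof.* Let the deviation occur in round $t$. The following facts hold because $i$ follows $\sigma_i$ afterwards.

- Flow items cancel his overhead rewards from $t$ on, leaving a penalty of $1$ for a prohibited action.
- By Lemma 5, the deviation raises the main terms by at most a negligible amount.
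- Gate items keep their means, except for a gate that closes at $t$. Earlier gates are unaffected, and later ones are computed correctly from the actual values of their inputs.
- Data items keep their means, except for a data wire that closes at $t$. Those that record round $t$ or a later round have mean zero by (★★). The others are determined by earlier play.
- Confessions in later phases truthfully report his violations. Confessions in the current phase can change only if $t$ closes a gate or a data wire.

Take $\ell$ large. By Lemma 3 and the sign of the mean of $\psi$ under (1), writing the wrong value on a data wire lowers the mean of its item by at least some inverse polynomial $\gamma\le1$. Choose $\mu$ so that $\mu$ times the number of confessions in any phase is at most $\gamma/2$. Up to negligible terms, the losses are as follows.

| Deviation | Loss, at least |
|---|---|
| An action outside $\operatorname{supp}\alpha_i$ in a mixing round, or outside $\{0,1\}$ in a bit round | $1/2$ |
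| A wrong value on a gate | $1/2$ |
| A wrong value on a data wire | $\gamma/2$ |
| A wrong bit in a cell | $\mu$ times the probability that the cell is inspected |
| A wrong declaration, or a wrong action in the main part | $q\mu$ |

These cases are exhaustive, and each loss is at least an inverse polynomial. ∎

**Sequential rationality.** Consider a deviation as in Lemma 8. Say that a cycle *resets* player $k$ if it ends by adopting a revision of his state with $U<1/D$. His new state is then $1$, whatever has happened. This is a public event, and it has at least inverse polynomial probability in each cycle.

Let $\nu$ be the first cycle that completes a run of $n$ consecutive cycles, all later than the current one, that reset players $1,\dots,n$ in turn. The expected number of cycles until $\nu$ is polynomial. The number of rounds until its end has a second moment that is bounded uniformly over histories.

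After cycle $\nu$, all states equal $1$, with or without the deviation. By Lemma 6, expected rewards from then on coincide.

Summing $R$ over the cycles up to $\nu$, the terms $D(x_j'-x_j)$ telescope to the same number in both cases. So the undiscounted gain from the deviation is the change in the expectation of this sum. The first two cycles contribute at most $-m^{-C}$, by Lemma 8. By Lemma 6, each later cycle contributes a negligible amount, since whether it is reached depends only on earlier public draws. For large $m$, the undiscounted gain is thus at most $-m^{-C}/2$.

Fix such an $m$. By the bound on the second moment, the unnormalized discounted gain differs from the undiscounted one by at most a constant times $1-\delta_i$, uniformly over histories. So there is $\underline\delta<1$ above which every such deviation is strictly unprofitable.

By Lemma 7, player $i$ is indifferent over $\operatorname{supp}\alpha_i$ in mixing rounds, at every discount factor. By the one-shot deviation principle, $\sigma$ is a Blackwell equilibrium above $\underline\delta$.

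**Payoffs.** By Lemma 6 and the same telescoping, the expected sum of $g_i-v_i$ over the first $t$ rounds is, in absolute value, at most a constant plus $t$ times a negligible amount. Hence, by taking $m$ large, the payoff of $\sigma$ can be brought arbitrarily close to $v$ for all $\delta$ near $1$.

Finally, apply this construction to $n+1$ points of $\operatorname{int}F^{\rm pure}$ whose convex hull contains $v$ in its interior. We obtain $n+1$ Blackwell equilibria above a common $\underline\delta$. Raising $\underline\delta$ if necessary, $v$ is a convex combination of their payoffs at every $\delta>\underline\delta$. Let the first public draw select among them with these weights. The result is a Blackwell equilibrium above $\underline\delta$ whose payoff at $\delta$ is exactly $v$. ∎
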